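# A short proof of the Hertling–Vujić lower bound on the number of Nash equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling and Vujić proved that a generic $n$-player game with two actions per player can have $\frac12(V(n)+{!n})$ Nash equilibria. We give a short, self-contained proof. For one explicit game, their combinatorial sign analysis is replaced by the cancellation $\prod_j \frac{\pi(j)-i}{j-i}=1$.

## 1. Known results and what is new

Let $n\ge 2$. An $n$-player game with two actions per player is a point of the payoff space $\mathbb R^{n2^n}$. A generic game has finitely many mixed Nash equilibria (Wilson [5], Harsanyi [1]). Let $\mu(n)$ be the largest number that a generic game can have. Write $!n$ for the number of derangements of $\{1,\dots,n\}$ and $\operatorname{fix}\pi$ for the number of fixed points of a permutation $\pi$. Put

$$
V(n)=\sum_{l=0}^n\binom nl\,2^l\cdot{!(n-l)}=\sum_{\pi\in S_n}2^{\operatorname{fix}\pi}.
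$$

McKelvey and McLennan [3] showed that the largest number of *totally mixed* equilibria of a generic game is $!n$. Vidunas [4] deduced that $\mu(n)\le V(n)$. The best known lower bound is the main result of [2].

**Theorem (Hertling and Vujić).** *There is a nonempty open set of games each having at least $\frac12(V(n)+{!n})$ Nash equilibria. Since generic games are dense, it follows that*

$$
\mu(n)\ \ge\ \tfrac12\bigl(V(n)+{!n}\bigr).
$$

Hertling and Vujić conjecture equality. This holds for $n=2$ and, by a result of Jahani and von Stengel reported in [2], for $n=3$. We do not address the conjecture.

The only earlier proof I know is the one in [2]. It uses games whose payoff differences are products $\prod_{j\ne i}(x_j-a^i_j)$, and works with the relative order of the thresholds $a^i_j$. It classifies the equilibrium candidates by permutations, attaches a tuple of signs to each candidate, and reduces to one candidate per permutation. It then exhibits $n$ special orderings, which are verified by a six-case sign table and a count of crossings.

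**What is new** is the proof. We use the game $G_n$ in which each player $i$ chooses $x_i\in\{-2,2\}$ and receives

$$
u_i(x)=x_i\prod_{j\ne i}\Bigl(x_j-\frac1{j-i}\Bigr). \tag{1}
$$

With these thresholds the product telescopes, and all the best-response inequalities become the single condition $x_1\cdots x_n>0$. The orderings, the sign tuples, the case table and the crossing count all disappear. The only outside tool is the implicit function theorem.

Product payoffs are due to McKelvey and McLennan [3]. Indexing boundary profiles by permutations, aiming for half of them, and perturbing at the end all follow [2]. After rescaling, $G_n$ belongs to the family in [2]. The gain comes from using the values of its thresholds rather than their order.

Section 2 is the whole proof. Section 3 is not needed for the theorem, and shows that the finer statements of [2] also follow.

## 2. Proof of the theorem

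Label each player's actions $\pm2$, and identify a mixed strategy of player $i$ with its mean $x_i\in[-2,2]$. In any game, the expected payoff of player $i$ is affine in $x_i$. Its slope $D_i(x)$ is a polynomial in the other coordinates and the payoff entries. So $x$ is a Nash equilibrium if and only if, for every $i$,

$$
D_i(x)=0\ \text{ if } |x_i|<2,\qquad\quad x_iD_i(x)\ge0\ \text{ if } |x_i|=2. \tag{2}
$$

The players randomize independently, so in $G_n$ formula (1) also gives the expected payoffs. Thus $D_i(x)=\prod_{j\ne i}\bigl(x_j-\frac1{j-i}\bigr)$.

**Equilibria of $G_n$.** For $\pi\in S_n$ let $M=\{j:\pi(j)\ne j\}$, and let $X_\pi$ be the set of the $2^{\operatorname{fix}\pi}$ profiles with

$$
x_j=\frac1{j-\pi(j)}\quad(j\in M),\qquad\quad x_j=\pm2\quad(j\notin M).
$$

Such a profile determines $\pi$, so there are $V(n)$ of these profiles in all.

Fix $x\in X_\pi$ and a player $i$. The factor of $D_i(x)$ indexed by $j\ne i$ has the sign of $x_j$ if $j\notin M$, because then $|x_j|=2$. If $j\in M$, it equals

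$$
\frac1{j-\pi(j)}-\frac1{j-i}\;=\;x_j\cdot\frac{\pi(j)-i}{j-i}.
$$

- If $i\in M$, exactly one factor vanishes, namely the one with $\pi(j)=i$. So $D_i(x)=0$.
- If $i\notin M$, then $\prod_{j\in M}\frac{\pi(j)-i}{j-i}=1$, because $\pi$ permutes $M$. So $x_iD_i(x)$ has the sign of the nonzero number $x_1\cdots x_n$.

By (2),

$$
x\in X_\pi\text{ is an equilibrium}\iff \pi\text{ is a derangement or }x_1\cdots x_n>0. \tag{3}
$$

The derangements give $!n$ equilibria. Exactly half of the other $V(n)-{!n}$ profiles have positive product, since each has a coordinate $\pm2$ whose sign can be chosen freely. This gives $\frac12(V(n)+{!n})$ equilibria.

**Nearby games.** Let $x\in X_\pi$ be one of these equilibria. For $i\in M$ exactly one factor of $D_i$ vanishes at $x$, so $\partial D_i/\partial x_j$ is nonzero at $x$ exactly when $\pi(j)=i$. The Jacobian $(\partial D_i/\partial x_j)_{i,j\in M}$ thus has exactly one nonzero entry in each row and column, and is invertible.

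Keep the coordinates outside $M$ fixed. By the implicit function theorem, for every game near $G_n$ the equations $D_i=0$ $(i\in M)$ have a unique solution near $x$, and it depends continuously on the game. (If $M=\emptyset$, the solution is $x$ itself.) The strict inequalities $|x_i|<2$ for $i\in M$ and $x_iD_i(x)>0$ for $i\notin M$ persist, so this solution is an equilibrium. The finitely many equilibria so obtained remain distinct for all games close enough to $G_n$. ∎

## 3. Complements

### The count is exact

**Proposition 1** (cf. [2, Corollary 4.4]). *The game $G_n$, and every game close enough to it, has exactly $\frac12(V(n)+{!n})$ equilibria.*

*Proof.* The first step is the argument of [2, Lemma 3.4]. Let $x$ be an equilibrium of $G_n$ and let $M=\{i:|x_i|<2\}$. For each $i\in M$ some factor of $D_i(x)$ vanishes, so $x_j=1/(j-i)$ for some $j=\sigma(i)\ne i$. This $j$ lies in $M$, and it determines $i=j-1/x_j$. Hence $\sigma$ is a derangement of $M$. Then $x\in X_\pi$, where $\pi$ is $\sigma^{-1}$ on $M$ and the identity elsewhere. So (3) lists all equilibria of $G_n$.

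The second step is a standard compactness argument. Suppose that games $G^{(k)}\to G_n$ have equilibria $x^{(k)}$ other than those constructed in Section 2. Pass to a subsequence with $x^{(k)}\to x$. Condition (2) is equivalent to the closed condition $x_iD_i(x)=2|D_i(x)|$, so $x$ is an equilibrium of $G_n$, say $x\in X_\pi$.

For large $k$, the players $i\in M$ mix at $x^{(k)}$, so their slopes vanish there. The players $i\notin M$ strictly prefer the action $x_i$, so $x^{(k)}_i=x_i$. Thus $x^{(k)}$ is the unique solution near $x$ found in Section 2, a contradiction. ∎

### All thresholds with the Hertling–Vujić ordering

Theorem 4.2 of [2] concerns a whole family of games. It follows from the single game $G_n$. Here mixed strategies are written as probabilities $p_j\in[0,1]$.

**Proposition 2** ([2, Theorem 4.2]). *Suppose that player $i$ gains $\prod_{j\ne i}(p_j-a^i_j)$ by playing action $1$ instead of action $0$, where for each $j$*

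$$
0<a_j^{j+1}<\dots<a_j^{n}<a_j^{1}<\dots<a_j^{j-1}<1 .
$$

*Let $\pi\in S_n$ have a fixed point. Among the profiles with $p_j=a_j^{\pi(j)}$ for $\pi(j)\ne j$ and $p_j\in\{0,1\}$ for $\pi(j)=j$, exactly half are equilibria.*

*Proof.* The numbers $1/(j-i)$ also increase as $i$ runs through $j+1,\dots,n,1,\dots,j-1$. So there are increasing bijections $h_j:[-2,2]\to[0,1]$ with $h_j\bigl(\frac1{j-i}\bigr)=a^i_j$ for all $i\ne j$. Then $h_j(x_j)-a^i_j$ and $x_j-\frac1{j-i}$ have the same sign and vanish together. Hence $(h_1,\dots,h_n)$ maps the equilibria of $G_n$ bijectively onto those of the given game. It maps $X_\pi$ onto the stated set of profiles, and (3) finishes the proof. ∎

### A closed form

Count the pairs $(\pi,Z)$, where $Z$ is a set of fixed points of $\pi\in S_n$, according to $l=|Z|$. Doing so first without signs and then with the sign $(-1)^l$ gives the known formulas

$$
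V(n)=\sum_{l=0}^n\frac{n!}{l!},\qquad {!n}=\sum_{l=0}^n(-1)^l\,\frac{n!}{l!}.
$$

Therefore

$$
\tfrac12\bigl(V(n)+{!n}\bigr)=\sum_{\substack{0\le l\le n\\ l\text{ even}}}\frac{n!}{l!}=\lfloor n!\cosh 1\rfloor,
$$

because the omitted tail of the series for $n!\cosh1$ is less than $\sum_{k\ge1}(n+1)^{-k}=1/n$. For $n=2,\dots,6$ the values are $3,\ 9,\ 37,\ 185,\ 1111$. (The entry $187$ for $n=5$ in table (1.4) of [2] should read $185$.)

### Example

The nine equilibria of $G_3$ are as follows.

| Permutations | Equilibria |
|---|---|
| identity | $(2,2,2),\ (2,-2,-2),\ (-2,2,-2),\ (-2,-2,2)$ |
| transpositions | $(-1,1,-2),\ (-\frac12,-2,\frac12),\ (-2,-1,1)$ |
| 3-cycles | $(-1,-1,\frac12),\ (-\frac12,1,1)$ |
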